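\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ls}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
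\title{An It\=o-Meyer formula for L\'evy-driven Volterra processes\\ without moment or growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the generalised It\=o formula of Bender, Knobloch and Oberacker to Volterra processes driven by an arbitrary L\'evy process and to all $C^2$ functions, with no moment condition on the driver and no growth condition on the function. For kernels which are monotone in time, the only integrability requirement is that the process exists. If in addition the driver has no Gaussian part, the formula holds for every difference of convex functions. For fractional L\'evy processes, including the linear fractional stable motion with long memory, it holds for all drivers and all differences of convex functions. For every other locally Lipschitz function the memory term fails to converge absolutely for some driver.
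\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification:} 60G22, 60H05, 60H07, 60J55

\noindent{\bf Keywords:} Fractional L\'evy process, It\=o formula, Tanaka formula, Skorokhod integral, Concentration function

\section{Introduction}

Let $L$ be a two-sided L\'evy process and $f$ a deterministic kernel. Our subject is a change-of-variable formula for the L\'evy-driven Volterra process
\[
M(t)=\int_{-\infty}^t f(t,s)\,L(\dd s),\qquad t\in[0,T].
\]
The standard example is the fractional L\'evy process \cite{Mar06}, given by the Mandelbrot-Van Ness kernel. A Brownian driver then produces fractional Brownian motion, and a symmetric stable driver produces the linear fractional stable motion, which has infinite variance. In general $M$ is not a semimartingale.

For Gaussian Volterra processes an It\=o formula with a Skorokhod integral was proved in \cite{AMN01}, and for fractional Brownian motion there is a Tanaka formula \cite{CNT01}. Bender and Marquardt \cite{BM08} treated pure jump drivers with moments of all orders. The work closest to ours is that of Bender, Knobloch and Oberacker \cite[Theorem~16]{BKO15a}; see also the thesis \cite{Obe15}. Their theorem concerns a centred $L$, a class $\cK$ of kernels with regularity in both variables, and a function $G\in C^2(\R)$. It requires one of two conditions:
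\begin{itemize}
\item $L$ has a Gaussian part and $4\vee(2q+2)$ moments, and $G,G',G''$ grow at most like $|x|^q$;
\item $L$ has four moments (two if $M$ is continuous), and $G,G',G''$ and their Fourier transforms are integrable.
\end{itemize}
The version of their formula which contains $\int G'(M)\,M^\diamond(\dd t)$ is moreover conditional on the existence of its terms. Di Nunno and Vives \cite{DV17} developed a Skorokhod integration theory for pure jump drivers without second moments. Tanaka and Meyer-It\=o formulas for L\'evy processes themselves can be found in \cite{Pro05,SY07,SU22}. We know of no such formula for fractional L\'evy processes with jumps.

The formula proved here reads
\begin{equation}\label{e.intro}
\begin{aligned}
G(M(T))&=G(M(0))+\int_0^T G'(M(t-))\,M^\diamond(\dd t)+\frac12\int_0^T G''(M(t))\,\dd v(t)\\
&\quad+\sum_{0<t\le T}\bigl[G(M(t))-G(M(t-))-G'(M(t-))\Delta M(t)\bigr]\\
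&\quad+\sum_{s\le T}\int_0^T\bigl[G'(M(t-))-G'\bigl(M(t-)-f(t-,s)\Delta L(s)\bigr)\bigr]\Delta L(s)\,f(\dd t,s).
\end{aligned}
\end{equation}
Here $v$ is the variance function of the Gaussian part of $M$. The last line, which we call the memory term, is the pathwise form of the $N^\diamond$-integral in \cite{BKO15a}. If $G$ is only a difference of convex functions, then $G'$ is the left derivative and the integral of $G''$ is expressed through a local time. The existence of all terms is part of each of the following assertions.
\begin{itemize}
\item Formula \eqref{e.intro} holds for \emph{every} L\'evy process and \emph{every} $G\in C^2(\R)$, provided $f$ has bounded variation in $t$, creates no fixed discontinuities and satisfies one integral condition (Theorem~\ref{t.main}). These kernels include $\cK$. For monotone kernels the integral condition says exactly that $M(T)$ exists.
\item If the kernel is monotone and $L$ has no Gaussian part, then \eqref{e.intro} holds for every difference of convex functions, with no further hypothesis. For other kernels, and in the presence of a Gaussian part, we give sufficient conditions.
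\item For every fractional L\'evy process \eqref{e.intro} holds for every difference of convex functions. Among locally Lipschitz functions this class is optimal (Theorem~\ref{t.frac}).
\item In the square-integrable framework of \cite{BKO15a} no Gaussian part is needed, and $4\vee(2q+2)$ can be replaced by the optimal exponent $2\vee 2q$ (Theorem~\ref{t.L2}).
\end{itemize}
Kernels which blow up on the diagonal are not treated.

Without moments the $S$-transform of \cite{BKO15a} is not available. We keep the duality on which it rests, but test with functionals that vanish when $M$ or one of its jump contributions is large. This combines the usual localisation of Malliavin calculus \cite{Nua06} with the pathwise operators on Poisson space of \cite{Pic96,DV17}. The passage to convex functions rests on an integrated bound for the concentration functions of $M$ (Proposition~\ref{p.conc}), which needs no non-degeneracy of the L\'evy measure.

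Section~\ref{s.setup} fixes the notation and the class of kernels. The Hitsuda-Skorokhod integral is constructed in Section~\ref{s.int}, and the formulas are stated and proved in Section~\ref{s.ito}. Two technical proofs are deferred to the appendix.

\section{Set-up}\label{s.setup}

The horizon $T>0$ is fixed. We write $\int_0^T$ for integrals over $(0,T]$. For a function $y$ on $[0,T]$, $\|y\|$ is its supremum norm, $\TV(y)$ its total variation and $|\dd y|$ its total variation measure. The constants $c,C>0$ may change from line to line.

Let $L$ have an arbitrary characteristic triplet $(\gamma,\sigma,\nu)$, so that
\[
L(\dd s)=\gamma\,\dd s+\sigma W(\dd s)+\int_{|x|\le1}x\,\tilde N(\dd x,\dd s)+\int_{|x|>1}x\,N(\dd x,\dd s).
\]
Here $W$ is a two-sided Brownian motion, $N$ is an independent Poisson random measure on $\R_0\times\R$ with intensity $\mu=\nu\otimes\dd s$, and $\tilde N=N-\mu$. We identify $N$ with its set of points $z=(x,s)$. All random variables are functionals of $(W,N)$. If $\sigma=0$, then $W$ and all expressions involving it are discarded.

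For $F=F(W,N)$ put $F^{+z}=F(W,N+\delta_z)$. The Mecke formula states that
\begin{equation}\label{e.mecke}
\E\sum_{z\in N}X(z)=\int\E\bigl[X(z)^{+z}\bigr]\,\mu(\dd z)
\end{equation}
for measurable random fields $X\ge0$, and hence for signed $X$ under absolute convergence. The analogous formula holds for sums over pairs of distinct points; see \cite[Section~1]{Las16}.

For $r>0$ define
\[
\gamma(r)=\gamma+\int x\bigl(\one_{\{r|x|\le1\}}-\one_{\{|x|\le1\}}\bigr)\nu(\dd x),\qquad
\Psi(r)=\sigma^2r^2+\int(1\wedge r^2x^2)\,\nu(\dd x)+r|\gamma(r)|,
\]
and let $\gamma(0)=\Psi(0)=0$. By \cite[Theorem~2.7]{RR89}, the integral $\int h\,\dd L$ of a deterministic function $h$ exists if and only if $\int\Psi(|h(s)|)\,\dd s<\infty$. (The truncation function used there changes the drift term by at most $\nu(r|x|>1)$.)

\begin{definition}\label{d.V}
For a measurable $f:[0,T]\times\R\to\R$ with $f(t,s)=0$ for $s>t$ put
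\[
A(s)=\|f(\cdot,s)\|,\qquad V(s)=|f(0,s)|+\TV(f(\cdot,s)).
\]
We write $f\in\cV$ if
\begin{enumerate}[(i)]
\item $f(\cdot,s)$ is c\`adl\`ag and of bounded variation for a.e.\ $s$;
\item for each $t\in(0,T]$ we have $f(t-,s)=f(t,s)$ for a.e.\ $s$;
\item $\displaystyle\int_{\{A>0\}}\frac{V(s)}{A(s)}\,\Psi(A(s))\,\dd s<\infty$.
\end{enumerate}
The kernel is called \emph{monotone} if each $f(\cdot,s)$ is either nonnegative and nondecreasing or nonpositive and nonincreasing.
\end{definition}

Let $f\in\cV$, and set $f(\cdot,s)=0$ for the exceptional $s$ in (i). For $z=(x,s)$ and $n\in\N$ we write
\[
y_z(t)=xf(t,s),\qquad a(z)=|x|A(s),\qquad w(z)=|x|V(s),\qquad Z_n=\{z:a(z)\le n\}.
\]
Thus $y_z$ is the contribution of the jump $z$ to the path of $M$. Since $A\le V$, and $aw\le n^2(V/A)(1\wedge a^2)$ on $Z_n$, condition (iii) implies that
\begin{equation}\label{e.finite}
\sigma^2\!\int AV\,\dd s,\qquad\int V|\gamma(A)|\,\dd s,\qquad\mu(Z_1^c),\qquad\int_{Z_n}aw\,\dd\mu,\qquad\int_{Z_n\setminus Z_1}w\,\dd\mu
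\end{equation}
are all finite. Define
\[
b(t)=\int f(t,s)\gamma(A(s))\,\dd s,\qquad B(t)=\sigma\int f(t,s)\,W(\dd s),\qquad v(t)=\E B(t)^2.
\]

\begin{lemma}\label{l.paths}
Let $f\in\cV$. Then $b$ and $v$ are continuous and of bounded variation, $B$ has a continuous modification, and $M(t)$ exists for all $t$. There are sets $U_j\uparrow Z_1$ with $\int_{U_j}(1+w)\,\dd\mu<\infty$ such that
\begin{equation}\label{e.decomp}
M=b+B+\lim_{j\to\infty}\int_{U_j}y_z\,\tilde N(\dd z)+\sum_{z\in N\setminus Z_1}y_z
\end{equation}
defines a c\`adl\`ag modification of $M$, the limit being a.s.\ uniform on $[0,T]$. Almost surely no two of the paths $y_z$, $z\in N$, jump at the same time, and the jumps of $M$ are the jumps of these paths. Moreover $M^{+z}=M+y_z$, and $M(t-)=M(t)$ a.s.\ for each fixed $t$.
\end{lemma}

We always use this modification. For general results on the uniform convergence of such expansions see \cite{BR13}. The main examples of kernels are the fractional ones,
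\[
f_d(t,s)=(t-s)_+^d-(-s)_+^d\quad(0<d<\tfrac12),\qquad f_0(t,s)=\one_{(0,t]}(s).
\]
They are monotone and satisfy (i) and (ii).

\begin{lemma}\label{l.examples}
\begin{enumerate}[{\rm(a)}]
\item A monotone kernel satisfying {\rm(i)} and {\rm(ii)} belongs to $\cV$ if and only if $M(T)$ exists.
\item Let $L$ be centred and square-integrable, and let $f$ belong to the class $\cK$ of \cite[Definition~2]{BKO15a}. Then $f\in\cV$, $A$ is bounded, $\int AV\,\dd s<\infty$, and $V$ is locally integrable and bounded on $(-\infty,-1]$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the appendix. From now on $f\in\cV$, and DCT stands for the dominated convergence theorem.

\section{Test functionals and Hitsuda-Skorokhod integrals}\label{s.int}

The integral in \eqref{e.intro} will be defined by its action on a separating family of functionals. We describe this family first.

\subsection{A local substitute for the $S$-transform}

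Let $D$ be the Malliavin derivative with respect to $W$, with $N$ as a parameter, and let $\mathbb D^{1,2}$ be its domain. We use the integration by parts formula $\E[F\int h\,\dd W]=\E\int D_sF\,h(s)\,\dd s$ and the local property that $DF=0$ a.e.\ on $\{F=0\}$; see \cite[Chapter~1]{Nua06}. The events
\[
\Omega_n=\{\|M\|\le n,\ N(Z_n^c)=0\}
\]
increase to an event of probability one.

\begin{definition}
Let $\cT_n$ be the set of bounded $F\in\mathbb D^{1,2}$ which vanish outside $\Omega_n$ and for which
\[
\Gamma(F)=\sigma\int|D_sF|\,V(s)\,\dd s+\int_{Z_1}|F^{+z}-F|\,w(z)\,\mu(\dd z)
\]
is integrable. Put $\cT=\bigcup_n\cT_n$, and for $F\in\cT$ let
\begin{equation}\label{e.DF}
\cD F(t)=F\,b(t)+\sigma\int D_sF\,f(t,s)\,\dd s+\int\bigl(F^{+z}-\one_{Z_1}(z)F\bigr)y_z(t)\,\mu(\dd z).
\end{equation}
\end{definition}

The right-hand side of \eqref{e.DF} is what integration by parts and \eqref{e.mecke} produce from $F\,M(t)$. To construct test functionals put
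\[
\chi_n=\bigl(1\wedge(2-\|M\|/n)_+\bigr)\one_{\{N(Z_n^c)=0\}}.
\]
Let $\cT^0$ consist of all $\chi_n\cos\zeta$ and $\chi_n\sin\zeta$, where $\zeta=\int h\,\dd W+\sum_{z\in N}k(z)$. Here $h$ and $k$ are bounded and vanish unless $|s|\le m$, $V(s)\le m$ and (for $k$) $1/m\le|x|\le m$, for some $m\in\N$.

\begin{lemma}\label{l.test}
\begin{enumerate}[{\rm(a)}]
\item For $F\in\cT_n$ the process $\cD F$ is continuous, vanishes a.s.\ on $\{\|M\|>2n\}$, and satisfies
\begin{equation}\label{e.TV}
\TV(\cD F)\le\Gamma(F)+\|F\|_{\Ls^\infty}\Bigl(\TV(b)+\int_{Z_n\setminus Z_1}w\,\dd\mu\Bigr)\in\Ls^1(\P).
\end{equation}
\item We have $|D_s\chi_n|\le\sigma A(s)$ and $|\chi_n^{+z}-\chi_n|\le a(z)$, and $\cT^0\subset\cT$.
\item If $F\Phi$ is integrable with $\E[F\Phi]=0$ for all $F\in\cT^0$, then $\Phi=0$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $F^{+z}\ne0$, then $a(z)\le n$ and $\|M+y_z\|\le n$, so that $\|M\|\le2n$. This gives \eqref{e.TV}. Together with the local property of $D$ it also shows that $\cD F=0$ on $\{\|M\|>2n\}$. Continuity follows from Definition~\ref{d.V}(ii) and the DCT.

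(b) Replace $\|M\|$ by a maximum over finitely many times and mollify. This exhibits $\chi_n$ as a bounded a.s.\ limit of functionals $\one_{\{N(Z_n^c)=0\}}\varphi(M(t_1),\dots,M(t_m))$ with $\varphi$ smooth and $\sum_i|\partial_i\varphi|\le1$. Their derivatives are bounded by $\sigma A\in\Ls^2(\dd s)$. By \cite[Lemma~1.2.3]{Nua06}, $\chi_n\in\mathbb D^{1,2}$ and $D\chi_n$ is the weak limit of these derivatives, so it obeys the same bound.

The second bound follows from $M^{+z}=M+y_z$ if $z\in Z_1$, and from $0\le\chi_n\le1$ otherwise. For $F\in\cT^0$ we conclude that
\begin{equation}\label{e.T0}
|D_sF|\le\sigma A(s)+|h(s)|,\qquad|F^{+z}-F|\le a(z)+|k(z)|.
\end{equation}
Hence $\Gamma(F)$ is bounded by \eqref{e.finite}. Also $F=0$ outside $\Omega_{2n}$.

(c) The variables $\zeta$ form a vector space which generates the $\sigma$-algebra of $(W,N)$. By the uniqueness of Fourier transforms, $\chi_n\Phi=0$ a.s. Since $\chi_n=1$ on $\Omega_n$, the claim follows.
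\end{proof}

\subsection{Hitsuda-Skorokhod integrals}

\begin{definition}\label{d.int}
Let $X$ be a measurable process with $\E\int_0^T|X|\,|\dd\cD F|<\infty$ for all $F\in\cT$. A random variable $\Phi$ is the \emph{Hitsuda-Skorokhod integral} of $X$, written $\Phi=\int_0^TX(t)\,M^\diamond(\dd t)$, if for all $F\in\cT$ the product $F\Phi$ is integrable and
\begin{equation}\label{e.dual}
\E[F\Phi]=\E\int_0^TX(t)\,\dd\cD F(t).
\end{equation}
\end{definition}

By Lemma~\ref{l.test}(c) there is at most one such $\Phi$. By Lemma~\ref{l.test}(a) the integrability requirement on $X$ holds for $X(t)=G'(M(t-))$ whenever $G'$ is locally bounded.

\begin{remark}\label{r.ito}
Let $f=f_0$, so that $M=L$. For bounded predictable $X$ the It\=o integral satisfies \eqref{e.dual}. For the Brownian part this is the usual duality. For the jumps in $U_j\cup Z_1^c$ it is \eqref{e.mecke}, because $X(s)$ does not depend on a point added at time $s$, and one then lets $j\to\infty$. For $F\in\cT_n$ both sides of \eqref{e.dual} depend only on the restriction of $X$ to the event $\{\|M\|\le2n\}$. Hence the two integrals also agree for $X(t)=G'(L(t-))$.
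\end{remark}

Next we compare Definition~\ref{d.int} with \cite{BKO15a}. Let $L$ be centred and square-integrable and let $f\in\cK$. Then $b=-\int_{Z_1^c}y_z\,\mu(\dd z)$, and \eqref{e.DF} becomes
\begin{equation}\label{e.DFc}
\cD F(t)=\sigma\int D_sF\,f(t,s)\,\dd s+\int(F^{+z}-F)\,y_z(t)\,\mu(\dd z).
\end{equation}
Up to the parametrisation, the $S$-transform of $\Phi$ in \cite{BKO15a} is the family of numbers $\E[\cE\Phi]$, where
\[
\cE=\exp\Bigl(\int h\,\dd W-\frac12\int h^2\,\dd s-\int k\,\dd\mu\Bigr)\prod_{z\in N}(1+k(z))\in\Ls^2(\P).
\]
Here $h$ is a Schwartz function, and $k$ is a finite sum of products $k_1(x)k_2(s)$ with $k_1$ bounded and compactly supported in $\R_0$ and $k_2$ a Schwartz function. One has $D_s\cE=h(s)\cE$, $\cE^{+z}=(1+k(z))\cE$ and
\begin{equation}\label{e.SM}
\E[\cE M(t)]=\sigma\int h(s)f(t,s)\,\dd s+\int k(z)y_z(t)\,\mu(\dd z).
\end{equation}

\begin{lemma}\label{l.consistent}
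In this setting let $|X(t)|\le Y\in\Ls^2(\P)$ for all $t$. Suppose that $\Phi=\int_0^TX(t)\,M^\diamond(\dd t)$ exists and that $\cE\Phi$ is integrable. Then
\[
\E[\cE\Phi]=\int_0^T\E[\cE X(t)]\,\dd\E[\cE M(t)].
\]
In particular, if $\Phi\in\Ls^2(\P)$, then $\Phi$ is the integral of \cite[Definition~8]{BKO15a}.
\end{lemma}

\begin{proof}
Put $F_m=\chi_m\cdot((-m)\vee\cE\wedge m)$. By Lemma~\ref{l.test}(b),
\[
|F_m|\le|\cE|,\qquad|D_sF_m|\le|\cE|\,(|h(s)|+\sigma A(s)),\qquad|F_m^{+z}-F_m|\le|\cE|\,(|k(z)|+a(z)).
\]
By Lemma~\ref{l.examples}(b), the integrals $\int(|h|+A)V\,\dd s$ and $\int(|k|+a)w\,\dd\mu$ are finite. Hence $F_m\in\cT$. Almost everywhere, $F_m$, $F_m^{+z}$ and, by the local property, $D_sF_m$ are eventually equal to $\cE$, $\cE^{+z}$ and $D_s\cE$. So the DCT extends \eqref{e.dual} to $F=\cE$. By \eqref{e.DFc} and \eqref{e.SM} we have $\cD\cE(t)=\cE\,\E[\cE M(t)]$.
\end{proof}

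\section{Generalised It\=o formulas}\label{s.ito}

We call $G:\R\to\R$ a \emph{DC function} if it is a difference of convex functions. Then $G'$ denotes its left derivative and $G''$ its second derivative, a signed Radon measure. The jump term and the memory term are
\begin{align*}
\cJ(G)&=\sum_{0<t\le T}\bigl[G(M(t))-G(M(t-))-G'(M(t-))\Delta M(t)\bigr],\\
\cR(G)&=\sum_{z\in N}\int_0^T\bigl[G'(M(t-))-G'(M(t-)-y_z(t-))\bigr]\,\dd y_z(t).
\end{align*}
We say that $\cR(G)$ converges absolutely if it is finite after the integrand is replaced by its modulus and $\dd y_z$ by $|\dd y_z|$.

Two conditions enter for DC functions. Let $Q_t(h)=\sup_{r}\P(r\le M(t)\le r+h)$ be the concentration function of $M(t)$, and put $y_z^*(t)=|y_z(t-)|\vee|y_z(t)|$. The first condition is
\begin{equation}\tag{Q}\label{Q}
\Theta:=\int_{Z_1}\int_0^TQ_t(y_z^*(t))\,|\dd y_z|(t)\,\mu(\dd z)<\infty.
\end{equation}
The second one is needed only if $\sigma>0$. With $\Sigma(r,t)$ the covariance matrix of $(B(r),B(t))$, it reads
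\begin{equation}\tag{B}\label{B}
\int_0^T\!\!\int_0^T\frac{|\dd v|(r)\,|\dd v|(t)}{\sqrt{\det\Sigma(r,t)}}<\infty.
\end{equation}
Under \eqref{B}, Lemma~\ref{l.lt} below provides the local time $\ell$ of $M$ with respect to $\dd v$. If $\sigma=0$ we put $\ell=0$. We can now state our main result.

\begin{theorem}\label{t.main}
Let $L$ be any L\'evy process and let $f\in\cV$. Consider the following two cases.
\begin{enumerate}[{\rm(i)}]
\item $G\in C^2(\R)$. Here we put $\cC(G)=\frac12\int_0^TG''(M(t))\,\dd v(t)$.
\item $G$ is a DC function, $f$ is monotone or satisfies \eqref{Q}, and either $\sigma=0$ or \eqref{B} holds. Here we put $\cC(G)=\frac12\int_\R\ell(r)\,G''(\dd r)$.
\end{enumerate}
In both cases $\cJ(G)$ and $\cR(G)$ converge absolutely a.s., the Hitsuda-Skorokhod integral of $G'(M(t-))$ exists, and almost surely
\begin{equation}\label{e.ito}
G(M(T))=G(M(0))+\int_0^TG'(M(t-))\,M^\diamond(\dd t)+\cC(G)+\cJ(G)+\cR(G).
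\end{equation}
\end{theorem}

For the fractional kernels no hypothesis remains.

\begin{theorem}\label{t.frac}
\begin{enumerate}[{\rm(a)}]
\item Let $0\le d<\frac12$ and $f=f_d$, and let $L$ be any L\'evy process for which $M(T)$ exists. Then the conclusions of Theorem~\ref{t.main} hold for every DC function $G$.
\item Let $0<d<\frac12$ and $f=f_d$. Let $G$ be locally Lipschitz but not DC, and let $G'$ be a locally bounded Borel version of its derivative. Then there is a L\'evy process with $\sigma=0$ for which $M(T)$ exists and, with positive probability, $\cR(G)$ does not converge absolutely.
\end{enumerate}
\end{theorem}

For $d=0$ the memory term vanishes, and by Remark~\ref{r.ito} part (a) is the It\=o-Meyer formula for L\'evy processes. For $\nu=0$ it contains the Tanaka formula for fractional Brownian motion with Hurst index $d+\frac12$. For symmetric $\alpha$-stable $L$ it covers the whole range $0<d<1-1/\alpha$.

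Our third result returns to the setting of \cite{BKO15a}. For $f\in\cK$ put
\begin{align*}
U(x,s)&=\int_{0\vee s}^TG'(M(t)+xf(t,s))\,\partial_tf(t,s)\,\dd t,\\
\cR^\nu(G)&=\int\int_{0\vee s}^T\bigl[G'(M(t)+y_z(t))-G'(M(t))\bigr]x\,\partial_tf(t,s)\,\dd t\,\mu(\dd z).
\end{align*}
In our notation, the integral $\int U\,\dd\Lambda^\diamond$ of \cite[Definition~12]{BKO15a} is the element of $\Ls^2(\P)$ with $S$-transform
\begin{equation}\label{e.Lambda}
\sigma\int\E[\cE U(0,s)]\,h(s)\,\dd s+\int\E[\cE U(z)]\,x\,k(z)\,\mu(\dd z).
\end{equation}

\begin{theorem}\label{t.L2}
Let $L$ be centred with $\sigma\ge0$, and let $f\in\cK$. Let $G\in C^2(\R)$ satisfy $|G(r)|+|G'(r)|+|G''(r)|\le C(1+|r|^q)$ for some $q\ge0$, and let $L(1)\in\Ls^p(\P)$ for $p=2\vee2q$. Then
\begin{equation}\label{e.first}
G(M(T))=G(0)+\cC(G)+\cJ(G)+\cR^\nu(G)+\int_0^TG'(M(t-))f(t,t)\,L(\dd t)+\int U\,\dd\Lambda^\diamond,
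\end{equation}
and all terms are in $\Ls^2(\P)$. If moreover $V\in\Ls^2(\dd s)$, as is the case for $f_d$, then all terms of \eqref{e.ito} are in $\Ls^2(\P)$ as well.
\end{theorem}

Formula \eqref{e.first} is that of \cite[Theorem~16]{BKO15a}, and both cases of that theorem are covered. The exponent $p$ cannot be lowered. Indeed, square-integrability of $L$ is a standing assumption in this setting. For $G(r)=(1+r^2)^{q/2}$ the left-hand side is square-integrable only if $M(T)\in\Ls^{2q}(\P)$. Since $f(T,\cdot)$ is not a null function, this forces $\int_{|x|>1}|x|^{2q}\,\nu(\dd x)<\infty$.

The plan of the proof of Theorem~\ref{t.main} is as follows. If $M$ has paths of bounded variation, we apply the Stieltjes chain rule, multiply by a test functional and integrate by parts. The Gaussian integration by parts produces $\cC(G)$, and the Mecke formula produces $\cR(G)$. The general case follows by approximation. Test functionals only see $G$ on a compact interval, so its growth plays no role. For DC functions we mollify, with \eqref{Q} supplying the dominating function. We begin by showing that \eqref{Q} is automatic for monotone kernels.

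\begin{proposition}\label{p.conc}
If $f\in\cV$ is monotone, then $\Theta\le8\bigl(\int_{Z_1}a^2\,\dd\mu\bigr)^{1/2}<\infty$.
\end{proposition}

\begin{proof}
Put $\psi_t(u)=\int_{Z_1}(1-\cos(uy_z(t)))\,\mu(\dd z)$. Then $e^{-\psi_t}$ is the characteristic function of a symmetric random variable $Y_t$ with $\E Y_t^2\le\int_{Z_1}a^2\,\dd\mu$. By \eqref{e.decomp} we have $|\E e^{iuM(t)}|\le e^{-\psi_t(u)}$.

\underline{Part I} We compare $Q_t$ with the small ball probabilities of $Y_t$, by the classical argument for concentration functions (cf.\ \cite{Ess68}). The function $\tau(r)=(1-|r|)_+$ has a nonnegative integrable Fourier transform. Fourier inversion therefore gives, for $r\in\R$ and $h>0$,
\[
\P\bigl(|M(t)-r|\le h/2\bigr)\le2\,\E\tau\Bigl(\frac{M(t)-r}h\Bigr)\le2\,\E\tau\Bigl(\frac{Y_t}h\Bigr)\le2\,\P(|Y_t|<h).
\]
Consequently
\begin{equation}\label{e.Qball}
Q_t(h)\le2Q_t(h/2)\le4\,\P(|Y_t|<h/2).
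\end{equation}

\underline{Part II} These small ball probabilities appear when $\E|Y_t|$ is differentiated. Let $\xi$ be an independent standard normal variable and let $\eps>0$. Since $|r|=\frac1\pi\int_\R(1-\cos ur)u^{-2}\,\dd u$, we have
\[
m_\eps(t):=\E|Y_t+\eps\xi|=\frac1\pi\int_\R\frac{1-e^{-\psi_t(u)-\eps^2u^2/2}}{u^2}\,\dd u.
\]
Write $y_z^\theta(t)=y_z(t-)+\theta\Delta y_z(t)$. The function $t\mapsto1-\cos(uy_z(t))$ has the Stieltjes differential $u\int_0^1\sin(uy_z^\theta(t))\,\dd\theta\,\dd y_z(t)$, whose total variation is at most $u^2a(z)w(z)$. Thus $t\mapsto\psi_t(u)$ is of bounded variation, and it is continuous by Definition~\ref{d.V}(ii). The chain rule and Fubini's theorem yield
\[
m_\eps(T)-m_\eps(0)=\int_{Z_1}\int_0^T\int_0^1\Bigl(\frac1\pi\int_\R\frac{\sin(uy_z^\theta(t))}u\,e^{-\psi_t(u)-\eps^2u^2/2}\,\dd u\Bigr)\dd\theta\,\dd y_z(t)\,\mu(\dd z).
\]
Fubini's theorem applies because the absolute integral is at most $\int e^{-\eps^2u^2/2}\,\dd u\int_{Z_1}aw\,\dd\mu$.

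By the inversion formula the bracket equals $\sgn(y_z^\theta(t))\,\P(|Y_t+\eps\xi|<|y_z^\theta(t)|)$. By monotonicity, $y_z^\theta$ and $\dd y_z$ have the same sign, and $|y_z^\theta(t)|\ge|y_z(t)|/2$ for $\theta\ge\frac12$. Hence
\[
\frac12\int_{Z_1}\int_0^T\P\bigl(|Y_t+\eps\xi|<|y_z(t)|/2\bigr)\,|\dd y_z|(t)\,\mu(\dd z)\le m_\eps(T)\le\Bigl(\int_{Z_1}a^2\,\dd\mu+\eps^2\Bigr)^{1/2}.
\]
By Fatou's lemma this inequality also holds for $\eps=0$. Finally $y_z^*=|y_z|$, and $|y_z|$ is positive $|\dd y_z|$-a.e. So \eqref{e.Qball} completes the proof.
\end{proof}

The local time is obtained by Berman's Fourier method \cite{Ber69}. Fix a smooth probability density $\rho$ supported in $(0,1)$, and put
\[
\rho_\eps=\eps^{-1}\rho(\cdot/\eps),\qquad\ell_\eps(r)=\int_0^T\rho_\eps(M(t)-r)\,\dd v(t).
\]

\begin{lemma}\label{l.lt}
Let $\sigma>0$ and assume \eqref{B}. There is a jointly measurable field $\ell$ with $\ell(r)=0$ for $|r|>\|M\|$ such that
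\[
\sup_r\E\,\ell(r)^2<\infty\qquad\text{and}\qquad\lim_{\eps\downarrow0}\,\sup_r\E|\ell_\eps(r)-\ell(r)|^2=0.
\]
\end{lemma}

\begin{proof}
Since $B$ is independent of $M-B$, the modulus of $\E e^{i(uM(t)-u'M(t'))}$ is at most $\exp(-\frac12\E(uB(t)-u'B(t'))^2)$. Let $K(u,u')$ be the integral of this bound with respect to $|\dd v|(t)\,|\dd v|(t')$. Then $\iint K\,\dd u\,\dd u'$ is $2\pi$ times the integral in \eqref{B}, so it is finite.

Let $\hat\rho$ be the characteristic function of $\rho$. Fourier inversion gives
\[
\E|\ell_\eps(r)-\ell_{\eps'}(r)|^2\le\frac1{4\pi^2}\iint|\hat\rho(\eps u)-\hat\rho(\eps'u)|\,|\hat\rho(\eps u')-\hat\rho(\eps'u')|\,K(u,u')\,\dd u\,\dd u'.
\]
The right-hand side does not depend on $r$, and it tends to zero as $\eps,\eps'\downarrow0$ by the DCT. In the same way $\E\,\ell_\eps(r)^2\le(4\pi^2)^{-1}\iint K$. Choose $\eps_j\downarrow0$ such that $\sum_j\sup_r\|\ell_{\eps_{j+1}}(r)-\ell_{\eps_j}(r)\|_{\Ls^2(\P)}<\infty$. Put $\ell(r)=\lim_j\ell_{\eps_j}(r)$ where the limit exists, and $\ell(r)=0$ elsewhere.
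\end{proof}

In particular $\int_0^T\varphi(M(t))\,\dd v(t)=\int\varphi(r)\ell(r)\,\dd r$ a.s.\ for continuous $\varphi$ with compact support. So the two definitions of $\cC(G)$ agree when both apply.

\begin{proof}[\bf Proof of Theorem~\ref{t.main}]
Put $\Phi(G)=G(M(T))-G(M(0))-\cC(G)-\cJ(G)-\cR(G)$. Fix $n$ and $F\in\cT_n$. We have to show that the series converge absolutely a.s.\ on $\Omega_n$, that $F\Phi(G)$ is integrable, and that
\begin{equation}\label{e.goal}
\E[F\Phi(G)]=\E\int_0^TG'(M(t-))\,\dd\cD F(t).
\end{equation}
On $\Omega_n$ all arguments of $G$ and its derivatives in $\Phi(G)$ lie in $[-2n,2n]$. By Lemma~\ref{l.test}(a) the right-hand side of \eqref{e.goal} also involves $G'$ only on this interval. We may therefore change $G$ outside $[-2n-1,2n+1]$.

\underline{Part I} In case (i) we may assume that $G$ has compact support. We first prove an approximate version of \eqref{e.goal}. Let $f_j(\cdot,s)$ and $B_j$ be the piecewise linear interpolations of $f(\cdot,s)$ and $B$ at the times $iT/j$, $i=0,\dots,j$. Put $v_j(t)=\sigma^2\int f_j(t,s)^2\,\dd s$ and $E_j=U_j\cup Z_1^c$, and let
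\[
b_j=b-\int_{U_j}y_z\,\mu(\dd z),\qquad M_j=b_j+B_j+\sum_{z\in N\cap E_j}y_z.
\]
The sum is a.s.\ finite, so $M_j$ has paths of bounded variation. By Lemma~\ref{l.paths}, $\|M_j-M\|\to0$ a.s.

Define $\cJ_j$ and $\cR_j$ like $\cJ(G)$ and $\cR(G)$, with $M_j$ and $N\cap E_j$ in place of $M$ and $N$. The chain rule for functions of bounded variation gives
\begin{equation}\label{e.chain}
\begin{aligned}
G(M_j(T))-G(M_j(0))-\cJ_j-\cR_j&=\int_0^TG'(M_j)\,\dd b_j+\int_0^TG'(M_j)\,\dd B_j\\
&\quad+\sum_{z\in N\cap E_j}\int_0^TG'(M_j(t-)-y_z(t-))\,\dd y_z(t).
\end{aligned}
\end{equation}
We multiply by $F$ and take expectations. By \eqref{e.mecke} the last term contributes
\[
\int_{E_j}\E\Bigl[F^{+z}\int_0^TG'(M_j(t-))\,\dd y_z(t)\Bigr]\mu(\dd z).
\]
This converges absolutely, because $F^{+z}=0$ for $z\notin Z_n$ and $\int_{E_j\cap Z_n}w\,\dd\mu<\infty$.

Between the grid points we have $\dot B_j(t)=\sigma\int\partial_tf_j(t,s)\,W(\dd s)$, and $D_sM_j(t)=\sigma f_j(t,s)$. Integration by parts gives
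\[
\E\bigl[FG'(M_j(t))\dot B_j(t)\bigr]=\E\Bigl[G'(M_j(t))\,\sigma\!\int D_sF\,\partial_tf_j(t,s)\,\dd s\Bigr]+\frac12\,\E\bigl[FG''(M_j(t))\bigr]\dot v_j(t).
\]
Collecting the terms, we obtain
\begin{equation}\label{e.approx}
\E\Bigl[F\Bigl(G(M_j(T))-G(M_j(0))-\frac12\int_0^TG''(M_j)\,\dd v_j-\cJ_j-\cR_j\Bigr)\Bigr]=\E\int_0^TG'(M_j(t-))\,\dd\cD_jF(t).
\end{equation}
Here $\cD_jF$ is given by \eqref{e.DF} with $f_j$ in the second term and with the third integral restricted to $E_j$.

\underline{Part II} We let $j\to\infty$ in \eqref{e.approx}. Suppose that $X_j\to X$ uniformly with $X$ c\`adl\`ag, and that continuous functions $m_j$ of uniformly bounded variation converge pointwise to a continuous function $m$. Then $\int X_j\,\dd m_j\to\int X\,\dd m$, as one sees by approximating $X$ uniformly by step functions.

Interpolation increases neither the supremum norm nor the total variation. Hence $\TV(v_j)\le2\sigma^2\int AV\,\dd s$, and $\TV(\cD_jF)$ obeys the bound \eqref{e.TV}. Moreover $v_j\to v$ and $\cD_jF\to\cD F$ pointwise in $t$, by Definition~\ref{d.V}(ii) and the DCT. So the two Stieltjes integrals in \eqref{e.approx} converge a.s., and they have integrable bounds.

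By Lemma~\ref{l.paths}, $\cJ_j$ is the sum over $z\in N\cap E_j$ of
\[
\sum_{0<t\le T}\bigl[G(M_j(t-)+\Delta y_z(t))-G(M_j(t-))-G'(M_j(t-))\Delta y_z(t)\bigr],
\]
and the same holds for $\cJ(G)$ with $M$ and $N$. By Taylor's formula this expression is bounded by $\sup|G''|\,a(z)w(z)$, even with absolute values inside the sum. The same bound holds for the summand of $\cR_j$ belonging to $z$, and for the summands of $\cJ(G)$ and $\cR(G)$. Each summand converges as $j\to\infty$.

On $\Omega_n$ only points of $Z_n$ occur, and $\sum_{z\in N\cap Z_n}a(z)w(z)$ is integrable by \eqref{e.finite}. This proves the absolute convergence on $\Omega_n$ and the integrability of $F\Phi(G)$. The DCT turns \eqref{e.approx} into \eqref{e.goal}, which settles case (i).

\underline{Part III} In case (ii), condition \eqref{Q} holds by assumption or by Proposition~\ref{p.conc}. We extend $G$ affinely outside $[-2n-1,2n+1]$, so that $G''$ is a finite measure with compact support.

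Let $K$ be any DC function for which $K''$ has finite total mass $\kappa=|K''|(\R)$. The difference of two values of $K'$ is bounded by the $|K''|$-measure of the interval between the two arguments. Fubini's theorem thus gives
\begin{equation}\label{e.KQ}
\E\bigl|K'(M(t)+r)-K'(M(t)+r')\bigr|\le\kappa\,Q_t(|r-r'|),\qquad r,r'\in\R.
\end{equation}
Let $\mathcal N(K)$ be the sum of the absolute versions of $\cJ(K)$ and $\cR(K)$, restricted to the points $z\in N\cap Z_n$. Write each summand of $\cJ(K)$ as
\[
\Delta y_z(t)\int_0^1\bigl[K'(M(t-)+\theta\Delta y_z(t))-K'(M(t-))\bigr]\dd\theta.
\]
Apply \eqref{e.mecke}, and use that $M(t-)=M(t)$ a.s.\ for fixed $t$. This gives
\begin{equation}\label{e.NK}
\E\,\mathcal N(K)\le\int_{Z_n}\int_0^Te_K(z,t)\,|\dd y_z|(t)\,\mu(\dd z),
\end{equation}
where, with $y_z^\theta$ as in the proof of Proposition~\ref{p.conc},
\begin{align*}
e_K(z,t)&=\E\bigl|K'(M(t)+y_z(t-))-K'(M(t))\bigr|\\
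&\quad+\int_0^1\E\bigl|K'(M(t)+y_z^\theta(t))-K'(M(t)+y_z(t-))\bigr|\,\dd\theta.
\end{align*}
By \eqref{e.KQ} and $Q_t(2h)\le2Q_t(h)$ we have $e_K(z,t)\le3\kappa\,Q_t(y_z^*(t))$. This bound is integrable in \eqref{e.NK}, over $Z_1$ by \eqref{Q} and over $Z_n\setminus Z_1$ by \eqref{e.finite}. Taking $K=G$ shows that $\cJ(G)$ and $\cR(G)$ converge absolutely a.s.\ on $\Omega_n$ and are integrable there.

Now put $G_\eps=G*\rho_\eps\in C^2(\R)$. By case (i), \eqref{e.goal} holds for $G_\eps$. We have $G_\eps\to G$ uniformly. Since $\rho_\eps$ is supported in $(0,\eps)$ and $G'$ is left-continuous, $G_\eps'\to G'$ boundedly and at \emph{every} point. Hence the right-hand side of \eqref{e.goal} converges, by \eqref{e.TV}.

For $K=G-G_\eps$ we have $\kappa\le2|G''|(\R)$, and $e_K(z,t)\to0$ for all $(z,t)$. So $\E\,\mathcal N(G-G_\eps)\to0$ by \eqref{e.NK} and the DCT. Finally, if $\sigma>0$, then
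\[
\cC(G_\eps)=\frac12\int\ell_\eps(r)\,G''(\dd r)\longrightarrow\cC(G)\quad\text{in }\Ls^2(\P)
\]
by Lemma~\ref{l.lt}. Therefore $F\Phi(G_\eps)\to F\Phi(G)$ in $\Ls^1(\P)$, and \eqref{e.goal} follows.
\end{proof}

\begin{remark}
We comment on the two conditions in case (ii).
\begin{enumerate}
\item Condition \eqref{B} cannot simply be dropped, although we do not claim that it is necessary. Take $L=W$ and the monotone kernel $f(t,s)=t\one_{[-1,0]}(s)$. Then $M(t)=t\xi$ with $\xi$ standard normal. For $G=|\cdot|$ and $F=\varphi(\xi)$ with $\varphi\in C_c^1(\R)$, the right-hand side of \eqref{e.goal} equals
\[
T\,\E[\sgn(\xi)\varphi'(\xi)]=T\,\E[|\xi|\varphi(\xi)]-T\sqrt{2/\pi}\,\varphi(0).
\]
Shrinking the support of $\varphi$ to the origin shows that no random variable represents this functional. So the Hitsuda-Skorokhod integral does not exist.
\item Let $L$ be symmetric and let $f$ be continuous in $t$. Then \eqref{Q} holds if and only if, for $G=|\cdot|$, the absolute memory term of the points in $Z_1$ has finite expectation. One direction is \eqref{e.NK}. For the other, $M(t)$ has a positive characteristic function, so the argument for \eqref{e.Qball} gives $Q_t(h)\le2\,\P(|M(t)|<h)$. For $h>0$ it follows that
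\[
\E|G'(M(t)+h)-G'(M(t))|=2\,\P(-h<M(t)\le0)\ge\tfrac12Q_t(h).
\]
By \eqref{e.mecke} and the symmetry of $\nu$, the expectation in question is at least $\Theta/4$.
\end{enumerate}
\end{remark}

\begin{proof}[\bf Proof of Theorem~\ref{t.frac}]
(a) The kernel is monotone and belongs to $\cV$ by Lemma~\ref{l.examples}(a). It remains to check \eqref{B} if $\sigma>0$. With $H=d+\frac12\in[\frac12,1)$ we have $v(t)=ct^{2H}$. For $r<t$ the variable $B(r)$ is independent of the increments of $W$ after time $r$, so
\[
\det\Sigma(r,t)\ge v(r)\,\sigma^2\int_r^tf_d(t,s)^2\,\dd s=c\,r^{2H}(t-r)^{2H}.
\]
The integral in \eqref{B} is thus at most $C\int_0^Tt^{2H-1}\int_0^tr^{H-1}(t-r)^{-H}\,\dd r\,\dd t<\infty$.

(b) Choose $R$ such that the distributional derivative of $G'$ is not a finite measure on $(-R,R)$. Put
\[
\vartheta(r,h)=\one_{[-R,R]}(r)\,|G'(r+h)-G'(r)|,\qquad\omega(h)=\int\vartheta(r,h)\,\dd r.
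\]
Then $\omega(h)/h\to\infty$ as $h\downarrow0$. Otherwise a sequence of difference quotients of $G'$ would be bounded in $\Ls^1(-R,R)$, and its distributional limit would be a finite measure. Hence $I(x)=\int_0^{x(T/2)^d}\omega(h)\,\dd h$ satisfies $I(x)/x^2\to\infty$ as $x\downarrow0$. Choose distinct $x_j\in(0,1)$ with $I(x_j)\ge4^jx_j^2$, and put
\[
c_j=2^{-j}x_j^{-2},\qquad m_j=c_jI(x_j)\ge2^j.
\]

Let $L=L'+L''$ with independent summands, where $L'$ is symmetric $\alpha$-stable with $1/(1-d)<\alpha<2$, and $L''$ is a centred pure jump process with L\'evy measure $\sum_jc_j\delta_{x_j}$. The process $L''$ is square-integrable, and $f_d(T,\cdot)\in\Ls^\alpha\cap\Ls^2$. So $M=M'+M''$ exists, and it is continuous by Lemma~\ref{l.paths}.

Put $H=d+1/\alpha<1$. The variable $M'(t)$ is symmetric stable with scale $ct^H$, and $M''(t)$ has bounded variance. Hence, for $t\in[T/2,T]$, the density of $M(t)$ is at most $C$ everywhere and at least $c$ on $[-R,R]$. For $T/2\le t'<t\le T$, the part $\int_{t'}^tf_d(t,s)\,L'(\dd s)$ of $M(t)$ is stable with scale $c(t-t')^H$. It is independent of the pair formed by $M(t')$ and the rest of $M(t)$. So the pair $(M(t'),M(t))$ has a density bounded by $C(t-t')^{-H}$.

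The absolute memory term dominates each of the variables
\[
S_j=\sum_{z=(x_j,s)\in N}\int_{T/2}^T\one_{\{0<t-s\le T/2\}}\,\vartheta\bigl(M(t)-y_z(t),y_z(t)\bigr)\,\dd y_z(t).
\]
In this range $y_z(t)=x_j(t-s)^d$. For fixed $t\in[T/2,T]$, a substitution gives
\[
\int_{t-T/2}^t\omega(y_z(t))\,\partial_ty_z(t)\,\dd s=I(x_j).
\]
By \eqref{e.mecke} and the lower bound on the density, $\E S_j\ge c\,m_j$.

The summands of $S_j$ are bounded by a constant which does not depend on $j$. So the diagonal terms contribute at most $C\,\E S_j$ to $\E S_j^2$. For the other terms we use the Mecke formula for pairs. Adding two points shifts $(M(t'),M(t))$ by a deterministic vector, which does not affect the upper bound on its density. Therefore
\[
\E S_j^2\le C\,\E S_j+C\,m_j^2\int_{T/2}^T\int_{T/2}^T|t-t'|^{-H}\,\dd t'\,\dd t\le C\,(\E S_j)^2.
\]
By the Paley-Zygmund inequality, $\P(S_j\ge\frac12\E S_j)$ is bounded below by a positive constant. Since $\E S_j\to\infty$, we have $\sup_jS_j=\infty$ with positive probability.
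\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.L2}]
By \cite[Lemma~3]{BKO15a}, which rests on \cite{BKO15b}, the assumptions $f\in\cK$ and $L(1)\in\Ls^p(\P)$ with $p\ge2$ imply $\|M\|\in\Ls^p(\P)$. Hence $Y=1+\|M\|^q\in\Ls^2(\P)$.

Put $\bar a=a+a^{q\vee1}$. Using the bound on $G''$ if $a(z)\le1$ and the bound on $G'$ otherwise, we get
\begin{equation}\label{e.growth}
|G'(M(t)+r)-G'(M(t))|\le CY\bar a(z)\qquad\text{for }|r|\le a(z).
\end{equation}
Both $\int\bar aw\,\dd\mu$ and $\int\bar a^2\,\dd\mu$ are finite, by Lemma~\ref{l.examples}(b) and because $2\le(q\vee1)+1\le2(q\vee1)=p$.

\underline{Part I} The terms $G(M(T))$, $\cC(G)$ and $\cR^\nu(G)$ are bounded by $CY$. The It\=o integral in \eqref{e.first}, which we call $I$, is square-integrable because its integrand is bounded by $CY$. Since $\Delta M(t)=f(t,t)\Delta L(t)$, we also have
\[
|\cJ(G)|\le C\int_0^T\!\!\int(1+|M(t-)|^q)\,\eta(x)\,N(\dd x,\dd t),\qquad\eta(x)=x^2\one_{\{|x|\le1\}}+|x|^{q\vee1}\one_{\{|x|>1\}}.
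\]
The integrand is predictable and $\eta\in\Ls^1(\nu)\cap\Ls^2(\nu)$, so $\cJ(G)\in\Ls^2(\P)$.

Let $\Phi$ be the Hitsuda-Skorokhod integral in \eqref{e.ito}. By that formula, $\Phi'=\Phi+\cR(G)-I-\cR^\nu(G)$ is square-integrable. We have to show that its $S$-transform is \eqref{e.Lambda}.

The atom of $\dd y_z$ at $t=s$ does not contribute to $\cR(G)$, because $y_z(s-)=0$. By \eqref{e.mecke} and \eqref{e.growth}, $\cE\cR(G)$ is integrable and
\begin{equation}\label{e.SR}
\E[\cE\cR(G)]=\int(1+k(z))\int_{0\vee s}^T\E\bigl[\cE\bigl(G'(M(t)+y_z(t))-G'(M(t))\bigr)\bigr]x\,\partial_tf(t,s)\,\dd t\,\mu(\dd z).
\end{equation}
This is the relation which defines the $N^\diamond$-integral in \cite[Definition~15]{BKO15a}. It follows that $\cE\Phi$ is integrable too, so Lemma~\ref{l.consistent} applies.

Insert \eqref{e.SM} into that lemma, and split $f(\dd t,s)$ into its atom at $t=s$ and its density $\partial_tf(t,s)$. The atom contributes $\E[\cE I]$, by the duality in Remark~\ref{r.ito} (cf.\ \cite[Remark~13]{BKO15a}). Thus
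\[
\E[\cE\Phi]=\E[\cE I]+\sigma\int\E[\cE U(0,s)]h(s)\,\dd s+\int k(z)\int_{0\vee s}^T\E[\cE G'(M(t))]\,x\,\partial_tf(t,s)\,\dd t\,\mu(\dd z).
\]
Add \eqref{e.SR}. The summand $1$ in $1+k(z)$ gives $\E[\cE\cR^\nu(G)]$, and the remaining terms containing $k$ combine to the second integral in \eqref{e.Lambda}. This proves \eqref{e.first}.

\underline{Part II} Let $V\in\Ls^2(\dd s)$, and put
\[
u_1(s)=\sigma\int_0^TG'(M(t-))\,f(\dd t,s),\qquad u_2(z)=\int_0^TG'(M(t-))\,\dd y_z(t).
\]
By the chain rule for $D$ and by \eqref{e.growth},
\begin{align*}
|u_1(s)|&\le CYV(s),&|D_{s'}u_1(s)|&\le CYA(s')V(s),\\
|u_2(z)|&\le CYw(z),&|u_2(z)^{+z'}-u_2(z)|&\le CY\bar a(z')w(z).
\end{align*}
All four bounds are square-integrable in all their variables. A square-integrable field with square-integrable derivative has a divergence in $\Ls^2(\P)$, the divergence being the adjoint of the derivative. This holds on Wiener space \cite[Proposition~1.3.1]{Nua06} and, for the difference operator, on Poisson space \cite[Section~5]{Las16}.

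Let $\Phi''\in\Ls^2(\P)$ be the sum of the divergences of $u_1$ and $u_2$. By \eqref{e.T0}, every $F\in\cT^0$ lies in the domains of both derivatives. Duality and \eqref{e.DFc} then give
\[
\E[F\Phi'']=\E\int_0^TG'(M(t-))\,\dd\cD F(t)=\E[F\Phi].
\]
By Lemma~\ref{l.test}(c), $\Phi=\Phi''\in\Ls^2(\P)$. Then \eqref{e.ito} shows that $\cR(G)\in\Ls^2(\P)$.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{l.paths}]
For $0<r'\le r$ we have $r'|\gamma(r')-\gamma(r)|\le\nu(|x|>1/r)$, and hence $\Psi(r')\le2\Psi(r)$. So $\int\Psi(|f(t,s)|)\,\dd s\le2\int\Psi(A(s))\,\dd s<\infty$, and $M(t)$ exists. Moving the truncation level of the jumps at time $s$ from $1$ to $1/A(s)$ gives, for fixed $t$,
\[
M(t)=b(t)+B(t)+\int_{Z_1}y_z(t)\,\tilde N(\dd z)+\sum_{z\in N\setminus Z_1}y_z(t)\qquad\text{a.s.}
\]
Indeed, this is an identity of L\'evy-It\=o integrals after restricting $s$ to $\{|s|\le m,\ 1/m\le A(s)\le m\}$, and all terms converge in probability as $m\to\infty$ by \eqref{e.finite}.

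The function $b$ is continuous and of bounded variation by \eqref{e.finite}, Definition~\ref{d.V}(ii) and the DCT. The measure $\lambda(\dd t)=2\sigma^2\int A(s)\,|f(\dd t,s)|\,\dd s$ is finite and has no atoms. Both $|v(t)-v(r)|$ and $\E(B(t)-B(r))^2$ are at most $\lambda((r,t])$. This gives the assertion on $v$. Kolmogorov's criterion, applied after the time change $t\mapsto t+\lambda((0,t])$, gives a continuous modification of $B$.

Let $U\subset Z_1$ satisfy $\int_U(1+w)\,\dd\mu<\infty$, and put $J_U=\int_Uy_z\,\tilde N(\dd z)$. We claim that
\begin{equation}\label{e.max}
\E\|J_U\|\le C\Bigl(\int_Uaw\,\dd\mu\Bigr)^{1/2}
\end{equation}
with a universal constant. Subtracting an independent copy and using Jensen's inequality, we get $\E\|J_U\|\le\E\|X\|$ for $X=\sum_{z\in N'}\epsilon_zy_z$. Here $N'$ is a Poisson process on $U$ with intensity $2\mu$, and the $\epsilon_z$ are independent symmetric signs.

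Given $N'$, the process $X$ has sub-Gaussian increments with respect to the pseudometric $\varrho$ defined by
\[
\varrho(r,t)^2=\sum_{z\in N'}(y_z(t)-y_z(r))^2\le2\sum_{z\in N'}a(z)\,|\dd y_z|((r,t]),\qquad r\le t.
\]
Put $S=\sum_{z\in N'}a(z)w(z)$. The right-hand side above is the increment of a nondecreasing function whose total increase is at most $2S$. Hence $[0,T]$ is covered by at most $1+2S/\eps^2$ sets of $\varrho$-diameter at most $\eps$. Dudley's entropy bound \cite[Chapter~11]{LT91} gives
\[
\E\bigl[\|X\|\,\big|\,N'\bigr]\le\sqrt S+C\int_0^{\sqrt{2S}}\sqrt{\log(1+2S/\eps^2)}\,\dd\eps\le C\sqrt S,
\]
where the first summand bounds the contribution of $X(0)$. Taking expectations proves \eqref{e.max}.

Let $(U_j)$ be a subsequence of the sets $Z_1\cap\{|x|\ge1/m,\ |s|\le m,\ w\le m\}$ along which $\int_{Z_1\setminus U_j}aw\,\dd\mu\le4^{-j}$. By \eqref{e.max}, $J_{U_j}$ converges uniformly a.s. This proves \eqref{e.decomp}, and $M^{+z}=M+y_z$ can be read off from that formula.

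By Definition~\ref{d.V}(ii), for fixed $t$ the set of $z$ for which $y_z$ jumps at $t$ is $\mu$-null. Hence the compensators $\int_{U_j}y_z\,\mu(\dd z)$ are continuous, and a.s.\ no $y_z$ with $z\in N$ jumps at a given time. Each $y_z$ has only countably many jumps, so the Mecke formula for pairs shows that a.s.\ no two of these paths have a common jump. The description of the jumps of $M$ now follows from the uniform convergence.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l.examples}]
(a) For a monotone kernel $A=V=|f(T,\cdot)|$. So (iii) is the condition of \cite{RR89} for the existence of $M(T)$.

(b) For centred $L$ we have $\gamma(r)=-\int_{r|x|>1}x\,\nu(\dd x)$. Hence $\Psi(r)\le Cr^2$, and (iii) follows from $\int AV\,\dd s<\infty$.

A kernel in $\cK$ has the following properties, for some $s_0\in[-\infty,0]$. It satisfies $f(0,\cdot)=0$ a.e., it is continuous on $\{s_0\le s\le t\}$, and it vanishes elsewhere. The function $f(\cdot,s)$ is $C^1$ on $(s,\infty)$, and
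\[
|\partial_tf(t,s)|\le C|s|^{-\beta_1}|t-s|^{-\beta_2},\qquad A(s)\le C|s|^{-\theta}\quad(s\le-1),
\]
where $\beta_1,\beta_2\ge0$, $\beta_1+\beta_2<1$ and $\theta>1-\beta_1-\beta_2$. The last bound is stated in \cite{BKO15a} locally in $t$, and it extends to $[0,T]$ by compactness.

Conditions (i) and (ii) follow, and $A$ is bounded. Integrating the bound on $\partial_tf$ gives $V(s)\le C(1+|s|^{-\beta_1})$ on $[-1,T]$ and $V(s)\le C|s|^{-\beta_1-\beta_2}$ for $s\le-1$. Since $\beta_1<1$ and $\theta+\beta_1+\beta_2>1$, the product $AV$ is integrable.
\end{proof}

\end{document}
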